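\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb R}
\newcommand{\Sphere}{\mathbb S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The $d$-regular tree and a conjecture by Lov\'asz]{The $d$-regular tree and a graph colouring conjecture by Lov\'asz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lov\'asz conjectured that a finite graph $G$ needs at least $d+2$ colours if
$\Hom(T,G)$ is connected or empty for all graphs $T$ of maximal degree at
most~$d$. We prove this bound, which is sharp, when $T$ may be infinite; the
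$d$-regular tree is the only test graph needed. We also prove it for finite
bipartite test graphs with degrees at most $d$ on one side and at most $d(d-1)$
on the other. For finite test graphs of maximal degree $d$ we do not settle the
conjecture. There we raise the bound $d/2+2$ of Brightwell and Winkler to
$\lfloor d/2\rfloor+3$, and we obtain $d+2$ if the vector chromatic number of $G$
equals its chromatic number.
\end{abstract}

\maketitle

\section{Introduction}
All graphs are simple, and $G$ always denotes a finite graph with at least one
edge. For a finite graph $T$, the cells of the complex $\Hom(T,G)$ are the
assignments of non-empty subsets of $V(G)$ to the vertices of $T$ for which every
choice of representatives is a homomorphism. See \cite{bk-i,kozlov} for
background.

If $\Hom(K_2,G)$ is $k$-connected, then $\chi(G)\ge k+3$ by a theorem of
Lov\'asz~\cite{lovasz}. If $\Hom(C_{2r+1},G)$ is $k$-connected, then
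$\chi(G)\ge k+4$. The second statement is due to Babson and Kozlov~\cite{bk-ii},
and Schultz~\cite{schultz} gave a short proof of a stronger form. The test graphs
in these two theorems have degree $1$ and $2$. Lov\'asz proposed that test graphs
of degree $d$ should yield the bound $k+d+2$, see \cite[Conj.~6.2.7]{kozlov}. We
are concerned with the case $k=0$, which is recorded in \cite{bw} and is also
known as the mobility conjecture.

\begin{conj}[Lov\'asz]\label{conj}
Let $d\ge1$. If $\Hom(T,G)$ is connected or empty for all finite graphs $T$ of
maximal degree at most $d$, then $\chi(G)\ge d+2$.
\end{conj}

Under this hypothesis Brightwell and Winkler~\cite{bw} proved
$\chi(G)\ge d/2+2$, see also \cite[Thm.~6.2.6]{kozlov}. The conjecture is known
for $d\le2$ and for certain random graphs $G$~\cite{fkm}. The latter article
mentions a possible unpublished proof by Lov\'asz for $d=3$. For general $k$,
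Dochtermann and Schultz~\cite{ds} obtained a bound that is logarithmic in~$d$.

The hypothesis has a natural meaning for infinite $T$. Call two homomorphisms
$f,g\colon T\to G$ \emph{adjacent} if $f(u)$ is a neighbour of $g(v)$ whenever
$u$ is a neighbour of $v$. Adjacency defines a distance, and homomorphisms at
finite distance are called \emph{homotopic}. This is the $\times$-homotopy
of~\cite{dochtermann}. For finite $T$, two homomorphisms are adjacent if and only
if they lie in a common cell, so the homotopy classes are the components of
$\Hom(T,G)$.

Let $T_d$ be the $d$-regular tree, and let $B_{d,r}\subset T_d$ be a ball of
radius $r$. Our main result is the following.

\begin{thm}\label{thm:tree}
Let $d\ge1$. If all homomorphisms $T_d\to G$ are homotopic, then
$\chi(G)\ge d+2$. Moreover, if $\chi(G)\le d+1$, then for every $r\ge1$ there are
two homomorphisms $B_{d,r}\to G$ at distance greater than $r$.
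\end{thm}

Thus Conjecture~\ref{conj} becomes true if the word ``finite'' is omitted. It
also becomes true if one asks for diameter $o(\log|V(T)|)$ in addition to
connectedness. The bound cannot be improved (Remark~\ref{rem:sharp}). For the
complete graphs $K_3$ and $K_4$, related lower bounds on the length of
recolouring schedules on trees appear in~\cite{recolouring}.

For finite test graphs we prove a bound in which the degrees on the two sides of
a bipartite graph can be traded against each other.

\begin{thm}\label{thm:finite}
Let $s,t\ge1$. Assume that $\Hom(T,G)$ is connected for every finite bipartite
graph $T$ with degrees at most $s$ on one side and at most $t$ on the other. Then
\[\chi(G)\ge\Bigl\lfloor\frac{st}{s+t}\Bigr\rfloor+3.\]
\end{thm}

For $s=d\ge2$ and $t=d(d-1)$ this is Lov\'asz' bound $d+2$. For $s=t=d$ it is
$\lfloor d/2\rfloor+3$. This contains the cases $d\le2$ of Conjecture~\ref{conj}
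and exceeds the bound of Brightwell and Winkler by one for every even~$d$.

The \emph{vector chromatic number} $\chi_v(G)\le\chi(G)$ is the least real
$\tau\ge2$ for which the vertices of $G$ can be mapped to unit vectors, in any
dimension, with inner product at most $-1/(\tau-1)$ on all edges~\cite{kms}.

\begin{thm}\label{thm:vector}
Conjecture~\ref{conj} holds for all graphs $G$ with $\chi_v(G)=\chi(G)$.
\end{thm}

\subsection{Outline of the proofs}
A $(d+1)$-colouring maps $G$ to a regular simplex in $\Sphere^{d-1}$. We replace
this map by one that makes the smallest angle along an edge as large as possible.
Then some vertices have a set of at most $d$ neighbours whose positions determine
the position of any common neighbour. The idea of finding such sets by means of
vector colourings and Carath\'eodory's theorem is due to Brightwell and Winkler,
who used it to bound the warmth of a graph. It leads to trees in which every
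vertex is held by $d$ children, and hence to degree $d+1$.

We add the observation that the edges which hold the vertices carry a symmetric
equilibrium stress, a standard notion in the theory of sphere packings and
tensegrities. Consequently the parent of a vertex can be one of the $d$
neighbours that hold it, and degree $d$ suffices. Finite graphs are then obtained
from a stationary distribution of a Markov chain on oriented edges.

\subsection{What remains open}
We do not prove Conjecture~\ref{conj}, and it does not follow formally from
Theorem~\ref{thm:tree}. In Proposition~\ref{prop:example} we give graphs for
which connectedness holds for finite test graphs up to degree $2r-2$ but fails
for the tree $T_{r+2}$. These graphs are not counterexamples to the conjecture.

\section{The map $\alpha\colon V(G)\to\Sphere^{d-1}$}
\label{sec:alpha}
Let $d\ge1$ and $\chi(G)\le d+1$. For a map
$\alpha\colon V(G)\to\Sphere^{d-1}\subset\R^d$ put
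\[c(\alpha)=\min\{-\ip{\alpha(x)}{\alpha(y)}\colon xy\in E(G)\}.\]
Sending the colour classes to the vertices of a regular simplex gives
$c(\alpha)=1/d$. By compactness $c$ attains its maximum, and the maximum is
positive. This is the only use that Sections~\ref{sec:alpha}
and~\ref{sec:pinned} make of the colouring, apart from
Proposition~\ref{prop:vector}.

\begin{nota}
We fix a maximiser $\alpha$ and write $c=c(\alpha)>0$. An edge $xy$ is
\emph{tight} if $\ip{\alpha(x)}{\alpha(y)}=-c$. For a tight edge let
\[n_{xy}=\alpha(y)+c\,\alpha(x).\]
This is the orthogonal projection of $\alpha(y)$ to the $(d-1)$-dimensional space
$\alpha(x)^\perp$.
\end{nota}

\begin{lem}\label{lem:stress}
There are numbers $\omega_{xy}=\omega_{yx}\ge0$, indexed by the tight edges and
not all zero, such that $\sum_y\omega_{xy}n_{xy}=0$ for every vertex $x$.
\end{lem}

\begin{proof}
For a tight edge $xy$ consider the element of $(\R^d)^{V(G)}$ with entry $n_{xy}$
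at $x$, entry $n_{yx}$ at $y$, and all other entries zero. The claim is that $0$
lies in the convex hull of these elements. If it does not, a separating
hyperplane yields vectors $\xi_x\in\R^d$ with
\[\ip{n_{xy}}{\xi_x}+\ip{n_{yx}}{\xi_y}<0\qquad\text{for all tight edges $xy$.}\]
Let $\alpha_\varepsilon(x)$ be the unit vector in the direction of
$\alpha(x)+\varepsilon\xi_x$. Its derivative at $\varepsilon=0$ is the projection
of $\xi_x$ to $\alpha(x)^\perp$. The left hand side above is therefore the
derivative of $\ip{\alpha_\varepsilon(x)}{\alpha_\varepsilon(y)}$ at
$\varepsilon=0$. For small $\varepsilon>0$ all tight edges have inner product
less than $-c$, and by continuity so do the other edges. This contradicts the
maximality of $c$.
\end{proof}

\begin{defn}
A set $\sigma$ of vertices is \emph{balanced at $x$} if all $xy$ with
$y\in\sigma$ are tight edges and $0$ lies in the convex hull of
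$\{n_{xy}\colon y\in\sigma\}$.
\end{defn}

\begin{lem}\label{lem:hold}
Let $\sigma$ be balanced at $x$. Let $z$ be a vertex which for every $y\in\sigma$
has a neighbour $y'$ with $\alpha(y')=\alpha(y)$. Then $\alpha(z)=\alpha(x)$.
\end{lem}

\begin{proof}
Choose $\lambda_y\ge0$ with $\sum_y\lambda_y=1$ and $\sum_y\lambda_yn_{xy}=0$.
Then $\sum_y\lambda_y\alpha(y)=-c\,\alpha(x)$, and so
\[-c\ip{\alpha(z)}{\alpha(x)}
=\sum_{y\in\sigma}\lambda_y\ip{\alpha(z)}{\alpha(y')}\le-c.\]
Since $c>0$, the unit vectors $\alpha(z)$ and $\alpha(x)$ have inner product at
least $1$.
\end{proof}

Fix $\omega$ as in Lemma~\ref{lem:stress}, and let $D$ be the set of ordered
pairs $(x,y)$ with $\omega_{xy}>0$. This set is non-empty and symmetric.

\begin{lem}\label{lem:complete}
For every $(x,y)\in D$ there are vertices $y_1,\dots,y_{d-1}$, not necessarily
distinct, such that $(y_i,x)\in D$ for all $i$ and $\{y,y_1,\dots,y_{d-1}\}$ is
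balanced at $x$.
\end{lem}

\begin{proof}
We divide the equation of Lemma~\ref{lem:stress} at $x$ by $\omega_{xy}$. This
shows that $-n_{xy}$ lies in the cone generated by the vectors $n_{xz}$ with
$(x,z)\in D$. The cone is contained in $\alpha(x)^\perp$. By Carath\'eodory's
theorem for cones, $-n_{xy}$ is a non-negative combination of at most $d-1$ of
the generators. We list the corresponding vertices $z$ and fill up the list with
copies of $y$.
\end{proof}

\begin{nota}
For each $e=(x,y)\in D$ we fix such a list and write $s_i(e)=(y_i,x)\in D$ for
$1\le i\le d-1$.
\end{nota}

\section{Pinned homomorphisms}
\label{sec:pinned}
We keep the assumptions and notation of the previous section.

\begin{defn}
A homomorphism $f\colon T\to G$ is \emph{pinned at} a vertex $v$ if $f(N(v))$
contains a set that is balanced at $f(v)$. It is \emph{pinned} if it is pinned at
every vertex.
\end{defn}

\begin{lem}\label{lem:step}
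Let $f$ be pinned at $v$, and let $g,g'\colon T\to G$ be adjacent homomorphisms.
If $\alpha\circ g=\alpha\circ f$ on $N(v)$, then $\alpha(g'(v))=\alpha(f(v))$.
\end{lem}

\begin{proof}
For each $u\in N(v)$ the vertex $g'(v)$ is a neighbour of $g(u)$, and
$\alpha(g(u))=\alpha(f(u))$. So Lemma~\ref{lem:hold} applies with $x=f(v)$ and
$z=g'(v)$.
\end{proof}

\begin{lem}\label{lem:separate}
Let $T$ be bipartite, $v_0\in V(T)$, and $f\colon T\to G$ a homomorphism. Let
$r\ge1$, and assume that $f$ is pinned at all vertices at distance less than $r$
from $v_0$. Then there is a homomorphism $f'\colon T\to G$, independent of $r$,
at distance greater than $r$ from $f$. In particular, if $f$ is pinned, then not
all homomorphisms $T\to G$ are homotopic.
\end{lem}

\begin{proof}
Let $f=g_0,g_1,\dots,g_r$ be homomorphisms of which consecutive ones are
adjacent. By Lemma~\ref{lem:step} and induction on $j$, the maps
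$\alpha\circ g_j$ and $\alpha\circ f$ agree on the ball of radius $r-j$
around~$v_0$. Hence $\alpha(g_r(v_0))=\alpha(f(v_0))$. Every homomorphism is
adjacent to itself, so this covers all homomorphisms at distance at most $r$
from $f$.

Now let $x=f(v_0)$ and let $y$ be a neighbour of $x$. Let $f'$ map the side of
$T$ containing $v_0$ to $y$ and the other side to $x$. Since
$\ip{\alpha(x)}{\alpha(y)}<0$, we have $\alpha(f'(v_0))\ne\alpha(f(v_0))$.
\end{proof}

It remains to construct pinned homomorphisms.

\begin{prop}\label{prop:tree}
There is a pinned homomorphism $T_d\to G$.
\end{prop}

\begin{proof}
We give every vertex of $T_d$ a type in $D$. Choose an edge $uv$ of $T_d$ and a
pair $(x,y)\in D$. Give $u$ the type $(x,y)$ and $v$ the type $(y,x)$, and regard
each of $u$ and $v$ as the parent of the other. Now every vertex of $T_d$ has one
parent and $d-1$ children. Recursively, the children of a vertex of type $e$
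receive the types $s_1(e),\dots,s_{d-1}(e)$.

Let $f$ map each vertex to the first entry of its type. Then the second entry of
the type is the image of the parent, so $f$ is a homomorphism. The neighbours of
a vertex of type $(x,y)$ are mapped to $y,y_1,\dots,y_{d-1}$. By
Lemma~\ref{lem:complete}, $f$ is pinned.
\end{proof}

\begin{prop}\label{prop:finite}
Let $m=d-1\ge1$, and let $a$ be an integer with $1\le a\le m^2$. There is a
pinned homomorphism $T\to G$ from a non-empty finite bipartite graph $T$ with
degrees at most $m+a$ on one side and at most $m+\lceil m^2/a\rceil$ on the
other.
\end{prop}

\begin{proof}
Consider the Markov chain on $D$ that moves from $e$ to $s_i(e)$, with $i$
uniform in $\{1,\dots,m\}$. Its transition probabilities are rational, so it has
a rational stationary distribution. Clearing denominators, we get integers
$N_e\ge0$, not all zero, with
\begin{equation}\label{eq:stationary}
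\sum_{e'\in D}N_{e'}\cdot|\{i\colon s_i(e')=e\}|=mN_e\qquad\text{for all $e\in D$.}
\end{equation}
For each $e\in D$, the left side of $T$ gets $mN_e$ vertices of type $e$ and the
right side gets $aN_e$ vertices of type $e$. A vertex of type $e$ makes $m$
\emph{requests}, for vertices of types $s_1(e),\dots,s_m(e)$ on the opposite
side.

By \eqref{eq:stationary}, the right side makes $amN_e$ requests for type $e$. We
assign exactly $a$ of them to each of the $mN_e$ left vertices of this type. The
left side makes $m^2N_e$ requests for type $e$. We distribute them as evenly as
possible over the $aN_e$ right vertices of this type. Since $a\le m^2$, each of
these receives at least one request and at most $\lceil m^2/a\rceil$. We join two
vertices if a request of one has been assigned to the other. The resulting graph
$T$ satisfies the degree bounds.

Let $f$ map each vertex to the first entry of its type. A request for type
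$(x,y)$ is always made by a vertex that is mapped to $y$, so $f$ is a
homomorphism. Let $v$ have type $(x,y)$. The requests made by $v$ provide
neighbours that are mapped to $y_1,\dots,y_m$. Since $v$ has received a request,
it also has a neighbour that is mapped to $y$. Hence $f$ is pinned at $v$.
\end{proof}

\begin{prop}\label{prop:vector}
Let $d\ge2$ and $\chi_v(G)=\chi(G)=d+1$. For a suitable maximiser $\alpha$ there
is a pinned homomorphism $T\to G$ from a non-empty finite $d$-regular bipartite
graph.
\end{prop}

\begin{proof}
Let $\kappa\colon V(G)\to\{0,\dots,d\}$ be a colouring, and let
$p_0,\dots,p_d\in\Sphere^{d-1}$ be the vertices of a regular simplex. Since
$\chi_v(G)=d+1$, the map $\alpha(x)=p_{\kappa(x)}$ is a maximiser. For it
$c=1/d$, and all edges are tight.

For fixed $j$, the $d$ vectors $p_k+p_j/d$ with $k\ne j$ span $p_j^\perp$ and
have sum zero. Up to scaling, this is their only linear relation. So the equation
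of Lemma~\ref{lem:stress} at $x$ says that the number
\[a_x=\sum_{y\colon\kappa(y)=k}\omega_{xy}\]
is the same for all $k\ne\kappa(x)$. These conditions on $\omega$ are linear with
integer coefficients. We may therefore assume that $\omega$ is integral.

Put $a_x$ copies of $x$ on each side of $T$, and give each copy one half-edge for
every colour $k\ne\kappa(x)$. On each side, label the $a_x$ half-edges of colour
$k$ at the copies of $x$ with pairs $(x,y)$, where $y$ is a neighbour of $x$ of
colour $k$, using the label $(x,y)$ exactly $\omega_{xy}$ times. As $\omega$ is
symmetric, the left half-edges labelled $(x,y)$ can be matched with the right
half-edges labelled $(y,x)$.

The projection $T\to G$ is a homomorphism. Every copy of $x$ has exactly one
neighbour of each colour other than $\kappa(x)$, and the images of these
neighbours form a set that is balanced at $x$.
\end{proof}

\section{Finite and infinite test graphs}
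This section contains the two examples announced in the introduction.

\begin{rem}\label{rem:sharp}
Let $T$ be a graph of maximal degree at most $d$, finite or not, and let
$n\ge d+2$. Then any two homomorphisms $f,g\colon T\to K_n$ have distance at most
$2n$. This is well known, and we recall the argument. Starting from $f$, perform
the following two steps for $k=1,\dots,n$.
\begin{enumerate}
\item Every vertex that currently has colour $k$ and is not in $g^{-1}(k)$ takes
a colour other than $k$ that none of its neighbours has.
\item All vertices in $g^{-1}(k)$ take colour $k$.
\end{enumerate}
Each step changes an independent set and so leads to an adjacent homomorphism.
After round $k$ the vertices in $g^{-1}(k)$ are not changed again. Hence
$K_{d+2}$ satisfies the hypothesis of Theorem~\ref{thm:tree}, and that theorem is
sharp.
\end{rem}

\begin{defn}
Let $r\ge2$ and $N=(r+2)^4+1$. The vertices of the graph $G_r$ are the pairs
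$(i,I)$ with $i\in\{1,\dots,N\}$, $I\subset\{1,\dots,N\}\setminus\{i\}$ and
$|I|\le r$. Two vertices $(i,I)$ and $(j,J)$ are neighbours if $i\in J$ or
$j\in I$.
\end{defn}

\begin{prop}\label{prop:example}
The complex $\Hom(T,G_r)$ is connected for every finite graph $T$ of maximal
degree at most $2r-2$. Not all homomorphisms $T_{r+2}\to G_r$ are homotopic.
\end{prop}

\begin{proof}
Let $T$ be finite of maximal degree at most $2r-2$. Using Euler tours, orient $T$
so that all out-degrees are at most $r-1$. Write $N^+(v)$ for the set of
out-neighbours of $v$. Every $N$-colouring $\kappa$ of $T$ defines a homomorphism
\[f_\kappa(v)=\bigl(\kappa(v),\kappa(N^+(v))\bigr).\]

We first show that every homomorphism $f(v)=(\kappa(v),I_v)$ is homotopic to
$f_\kappa$. The first entries do form a colouring, since $i\notin I$ for every
vertex $(i,I)$. Call an edge $u\to v$ \emph{bad} if $\kappa(v)\notin I_u$. In that
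case $\kappa(u)\in I_v$. One vertex at a time, we delete from each $I_v$ all
elements except the colours of out-neighbours of $v$ and of tails of bad edges
entering $v$. The map remains a homomorphism, and the set of bad edges does not
change.

If $b^+(u)$ bad edges leave $u$ and $b^-(u)$ bad edges enter $u$, we now have
\[|I_u|\le r-1-b^+(u)+b^-(u).\]
Suppose that there is a bad edge. Since $\sum_ub^+(u)=\sum_ub^-(u)$, there is a
vertex $u$ with $b^+(u)\ge1$ and $b^-(u)\le b^+(u)$. Then $|I_u|\le r-1$, and we
can add to $I_u$ the colour of the head of a bad edge leaving $u$. This lowers
the number of bad edges. Repeating the procedure, we arrive at $f_\kappa$.

Next, let $\kappa$ and $\kappa'$ be colourings that differ only at $v$. We pass
from $f_\kappa$ to $f_{\kappa'}$ by adding $\kappa'(v)$ to the sets of the
in-neighbours of $v$, changing the first entry at $v$, and deleting superfluous
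elements. Since $N\ge2r$, Remark~\ref{rem:sharp} shows that any two
$N$-colourings of $T$ are linked by changes at single vertices. This proves the
first claim.

For the second claim, orient $T_{r+2}$ so that every vertex has in-degree $2$ and
out-degree $r$. Greedily choose an $N$-colouring $\kappa$ in which distinct
vertices at distance at most $4$ have distinct colours, and define $f_\kappa$ as
above. Let $(j,J)$ be a common neighbour of all $f_\kappa(u)$ with $u\in N(v)$.
These $r+2$ vertices $u$ have distinct colours and $|J|\le r$, so
$j\in\kappa(N^+(u))$ for at least two of them. As $\kappa$ is injective on the
ball of radius $2$ around $v$, this forces $j=\kappa(v)$. Then
$j\notin\kappa(N^+(u))$ for all $u\in N^+(v)$, and therefore
$J=\kappa(N^+(v))$. Thus $(j,J)=f_\kappa(v)$, and $f_\kappa$ is adjacent to no
other homomorphism. Other homomorphisms exist, for instance those onto an edge.
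\end{proof}

A regular tournament on $2r+1$ vertices shows that $K_{2r+1}\subset G_r$, so
$G_r$ is consistent with Conjecture~\ref{conj}.

\section{Result}
We can now prove the theorems of the introduction. The first is
Theorem~\ref{thm:tree}.

\begin{thm*}
Let $d\ge1$ and $\chi(G)\le d+1$. Then not all homomorphisms $T_d\to G$ are
homotopic, and for every $r\ge1$ there are two homomorphisms $B_{d,r}\to G$ at
distance greater than $r$.
\end{thm*}

\begin{proof}
Proposition~\ref{prop:tree} provides a pinned homomorphism $T_d\to G$. Its
restriction to $B_{d,r}$ is pinned at all vertices at distance less than $r$ from
the centre. Both claims now follow from Lemma~\ref{lem:separate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $m=\lfloor st/(s+t)\rfloor$ and $d=m+1$, and assume that
$\chi(G)\le m+2=d+1$. If $m=0$, then $\Hom(K_2,G)$ is disconnected by
Theorem~\ref{thm:tree}, since $T_1=K_2$. This contradicts the hypothesis.

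Now let $m\ge1$. From $m(s+t)\le st$ we get $s,t>m$ and $(s-m)(t-m)\ge m^2$. The
number $a=\min\{s-m,m^2\}$ therefore satisfies
\[1\le a\le m^2,\qquad m+a\le s,\qquad m+\lceil m^2/a\rceil\le t.\]
So the graph $T$ of Proposition~\ref{prop:finite} is one of the graphs in the
hypothesis. But $\Hom(T,G)$ is disconnected by Lemma~\ref{lem:separate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Let $q=\chi(G)=\chi_v(G)$. There is a finite $(q-1)$-regular bipartite graph $T$
for which $\Hom(T,G)$ is non-empty and disconnected. For $q=2$ this is $K_2$, and
for $q\ge3$ it is given by Proposition~\ref{prop:vector} and
Lemma~\ref{lem:separate}. The hypothesis of Conjecture~\ref{conj} can therefore
hold only if $d\le q-2$.
\end{proof}

\end{document}
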